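\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\title{Syzygies and Koszul Dilations of Arbitrary Integer Flow Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\F}{\mathcal F}
\renewcommand{\a}{\mathbf a}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rate}{rate}

\begin{document}

\begin{abstract}
Framing triangulations of unit flow polytopes come from a pairwise compatibility relation, so the toric rings of these polytopes are Koszul. For general netflows both properties fail, already for the Birkhoff polytope $B_3$. We prove that doubling the netflow always restores the Koszul property: for every integer flow polytope $P$ and every $c\geq2$, the toric ring of $cP$ is Koszul and satisfies property $N_c$. The key step is that the $i$th syzygies of the toric ring of $P$ have degree at most $2i+1$; the case $i=1$ is the degree three theorem which settled the Diaconis--Eriksson conjecture. We also construct regular unimodular flag triangulations for all netflows with two negative entries, and for all netflows with three negative entries and at most two entries equal to $1$.
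\end{abstract}

\maketitle

\section{Introduction}

A directed acyclic graph (DAG) $G$ and an integer netflow vector $\a$ determine the flow polytope $\F_G(\a)$. Transportation polytopes, Birkhoff polytopes, Tesler polytopes and the Chan--Robbins--Yuen polytope are all of this form.

For the unit netflow $(1,0,\dots,0,-1)$, Danilov, Karzanov, and Koshevoy~\cite{DKK} found regular unimodular triangulations whose simplices are the cliques of a compatibility relation on routes. Gonz\'alez D'Le\'on, Hanusa, and Yip~\cite{DHY} extended these \emph{framing triangulations} to netflows with one negative entry, and Berggren~\cite{Ber} extended them to all integer netflows. Pairwise compatibility is lost in the last extension: the Birkhoff polytope $B_3$, a flow polytope on $K_{3,3}$, has no flag lattice triangulation~\cite[Example~3.23]{Ber}.

The obstruction is algebraic. A regular unimodular flag triangulation makes the toric ring Koszul, and in particular quadratic, whereas the toric ideal of $B_3$ is generated by a cubic. Diaconis and Eriksson~\cite{DE} conjectured that generators of degree at most three suffice for all Birkhoff polytopes. Yamaguchi, Ogawa, and Takemura~\cite{YOT} proved this, and Domokos and Jo\'o~\cite{DJ1} extended it to all flow polytopes. Their theorem concerns only the first step of a resolution, while the Koszul property concerns every step. To our knowledge, no bound valid for all flow polytopes was known at any later step, and no fixed dilation factor was known to make all flow polytopes Koszul.

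In this article we bound every step, and we deduce that the dilation factor $2$ always suffices. When $\a$ has at most three negative entries, we recover a pairwise compatibility relation as well.

\subsection{Results}

Fix any field $\kk$. Let $R(P)$ be the toric ring of an integer flow polytope $P$. Let $t_i(P)$ be the largest degree of a generator in the $i$th step of the minimal free resolution of $R(P)$ over the polynomial ring on the integer points of $P$. Thus $t_1(P)$ is the largest degree of a minimal generator of the toric ideal.

\begin{thmIntro}[Corollary~\ref{cor:syz}]\label{thm:A}
Every integer flow polytope $P$ satisfies $t_i(P)\leq 2i+1$ for all $i\geq1$.
\end{thmIntro}

Koszul algebras satisfy $t_i\leq 2i$ (see~\cite{ACI}), and for each $i$ some unit flow polytope has $t_i=2i$. Allowing arbitrary netflows therefore costs at most one degree, and this cost does not accumulate along the resolution.

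\begin{thmIntro}[Theorems~\ref{thm:koszul} and~\ref{thm:green}]\label{thm:B}
Let $P$ be an integer flow polytope and let $c\geq2$ be an integer. Then
\begin{enumerate}
\item the toric ring $R(cP)$ is Koszul, and
\item $t_i(cP)\leq i+\lceil i/c\rceil$ for all $i\geq1$; in particular $cP$ satisfies property $N_c$.
\end{enumerate}
\end{thmIntro}

Since $c\F_G(\a)=\F_G(c\a)$, part~(1) says that $\F_G(\a)$ can fail to be Koszul only when the entries of $\a$ have no common factor. The example of $B_3$ shows that the range $c\geq2$ is best possible. When $P$ is a unimodular simplex, property $N_c$ is Green's theorem on Veronese embeddings~\cite{Gre}.

\begin{thmIntro}[Theorem~\ref{thm:flag}]\label{thm:C}
Let $G$ be any DAG. Suppose that $\a$ has at most two negative entries, or that it has three negative entries and at most two entries equal to $1$. Then $\F_G(\a)$ has a regular unimodular flag triangulation.
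\end{thmIntro}

The netflow of $B_3$ is $(1,1,1,-1,-1,-1)$, so a third entry equal to $1$ cannot be allowed. Theorem~\ref{thm:C} covers the $3\times n$ transportation polytopes with row sums $n$ and column sums $3$ for every $n$. The case $n=5$ was the hardest one in the recent computer search of Corey and Payne~\cite{CP}.

Theorem~\ref{thm:A} asserts the vanishing of some homology of the complex of flows that can be packed under a given capacity vector. To prove it, we let the capacity vector violate flow conservation by one unit, so that it can be changed one edge at a time. We show that the homology in question is unaffected by these changes, and we then move to a capacity vector whose complex is a point.

Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:near} carries out the argument just described, and Section~\ref{sec:dilations} applies it to dilations. Section~\ref{sec:flag}, which is independent of these two sections, constructs the triangulations. Section~\ref{sec:relation} compares our results with earlier ones and records what remains open.

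\section{Background}\label{sec:background}

Throughout, $\N=\{0,1,2,\dots\}$, unit vectors are denoted by $\e$ with a subscript, and vectors are compared coordinatewise.

\subsection{Toric rings of integer polytopes}

The \emph{toric ring} $R=R(P)$ of an integer polytope $P$ is the graded semigroup algebra whose part $R_k$ has the integer points of $kP$ as a basis. In all our examples it is generated by $R_1$, so it is a quotient of $A=\operatorname{Sym}(R_1)$. We put $\m=\bigoplus_{k>0}R_k$ and
\[
t_i(P)=\sup\{k:\Tor^A_i(R,\kk)_k\neq0\},\qquad
\tau_n(P)=\sup\{k:\Tor^R_n(\kk,\kk)_k\neq0\}.
\]
The polytope has \emph{property $N_p$} if $t_i(P)\leq i+1$ for $1\leq i\leq p$. The ring $R$ is \emph{Koszul} if $\tau_n(P)\leq n$ for all $n$. Its \emph{rate} is $\rate(R)=\sup_{n\geq2}(\tau_n(P)-1)/(n-1)$. The ring $R(cP)$ is the Veronese subring $\bigoplus_kR_{ck}$.

\begin{thm}[{Backelin~\cite{Bac}; see also~\cite[Theorem~1]{ERT}}]\label{thm:backelin}
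If $c$ is a positive integer with $c\geq\rate(R)$, then $\bigoplus_kR_{ck}$ is Koszul.
\end{thm}

\subsection{Quadratic triangulations}

A triangulation is \emph{flag} if every set of pairwise adjacent vertices is a face. It is \emph{quadratic} if it is regular, unimodular and flag. If a subpolytope is a union of simplices of a quadratic triangulation, then these simplices form a quadratic triangulation of it. This applies in particular to faces.

We use two standard constructions from~\cite[Section~2]{HPPS}. First, take a regular subdivision and order its vertices. The \emph{pulling triangulation} of a cell is obtained by coning from its earliest vertex over the pulling triangulations of the facets avoiding that vertex. It restricts to the pulling triangulation on each face, and these triangulations together form a regular refinement of the subdivision. The second construction is the following.

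\begin{thm}[{\cite[Theorem~2.8]{HPPS}}]\label{thm:chimney}
Suppose that $Q$ has a quadratic triangulation and that $\ell$ is an integral affine function which is nonnegative on $Q$. Then $\{(x,z):x\in Q,\ 0\leq z\leq\ell(x)\}$ has a quadratic triangulation.
\end{thm}

\subsection{Flows and packing complexes}

Let $G=(V,E)$ be a DAG, possibly with parallel edges. The edge $e$ runs from $t(e)$ to $h(e)$. Define a linear map $\partial:\RR^E\to\RR^V$ by $\partial\e_e=\e_{t(e)}-\e_{h(e)}$. For $\a\in\Z^V$, an \emph{$\a$-flow} is a vector $u\geq0$ with $\partial u=\a$. The $\a$-flows form the integer polytope $P=\F_G(\a)$. To avoid trivial cases we always assume $P\neq\emptyset$ and $\a\neq0$.

We write $U$ for the set of integer $\a$-flows; in the language of~\cite{Ber}, these are the indicator vectors of layerings. For $S\subseteq V$, let $\a(S)=\sum_{v\in S}\a_v$, and let $s^+(S)$ be the sum of $s\in\N^E$ over the edges leaving $S$. Note that $s^+(S)\geq\max\{0,(\partial s)(S)\}$.

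\begin{thm}[Gale~\cite{Gal}]\label{thm:gale}
Let $s\in\N^E$. There is $u\in U$ with $u\leq s$ if and only if $\a(S)\leq s^+(S)$ for all $S\subseteq V$.
\end{thm}

The condition holds for every integer $k\a$-flow with $k\geq1$. Hence such a flow is a sum of $k$ elements of $U$, and $R(P)$ is generated in degree one. We regard $R(P)$ as $\N^E$-graded, with a basis element $x^s$ for each integer $k\a$-flow $s$.

\begin{defn}
For $\sigma\subseteq U$ let $\Sigma\sigma=\sum_{u\in\sigma}u$. The \emph{packing complex} of $s\in\N^E$ is the simplicial complex
\[
\Delta(s)=\{\sigma\subseteq U:\Sigma\sigma\leq s\}.
\]
We write $H_i(s)=\widetilde H_{i-1}(\Delta(s);\kk)$, so that $H_i(s)$ is carried by faces with $i$ elements.
\end{defn}

Thus $H_i(s)=0$ for $i<0$, and $H_0(s)=0$ exactly when $\Delta(s)$ has a vertex. If $s$ is an integer $k\a$-flow, then $\Delta(s)$ is the squarefree divisor complex of $x^s$, and its augmented chain complex is the degree $s$ part of the Koszul complex of $R$ over $A$. This gives the well-known formula \cite{BH}, \cite[Theorem~12.12]{Stu}
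\begin{equation}\label{eq:betti}
\Tor_i^A(R,\kk)_s\cong H_i(s).
\end{equation}

\subsection{Framing triangulations in the unit case}

In a DAG with one source and one sink, a \emph{route} is a path from the source to the sink. A framing defines a symmetric compatibility relation on routes, and a \emph{clique} is a set of pairwise compatible routes. We need only the following property of this relation.

\begin{thm}[\cite{DKK}]\label{thm:dkk}
The indicator vectors of the routes of a clique span a simplex, and these simplices form a regular unimodular triangulation of the unit flow polytope.
\end{thm}

\section{Packing Complexes in Near-Flow Generality}\label{sec:near}

Formula~\eqref{eq:betti} involves only flows, and two distinct $k\a$-flows differ along at least one whole cycle of the underlying graph. We therefore work in a larger class in which one edge can be changed at a time. The use of a single moving defect goes back to the improper Latin squares of Jacobson and Matthews~\cite{JM}, and it is also the starting point of~\cite{YOT}.

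\subsection{Near-flows and moves}

\begin{defn}
A vector $s\in\N^E$ is a \emph{near-flow of level $k$} if
\[
\partial s=k\a+\e_p-\e_q
\]
for some $p,q\in V$, possibly equal. A \emph{move of level $k$} is a pair $\{s,s+\e_f\}$, with $s\in\N^E$ and $f\in E$, such that for some $q\in V$
\[
\partial s=k\a+\e_{h(f)}-\e_q,\qquad\text{and hence}\qquad
\partial(s+\e_f)=k\a+\e_{t(f)}-\e_q.
\]
\end{defn}

If $s$ is a near-flow of level $k$ and $\sigma\in\Delta(s)$, then $s-\Sigma\sigma$ is a near-flow of level $k-|\sigma|$.

\begin{lemma}\label{lem:nonempty}
If $s$ is a near-flow of level $k\geq2$, then some $u\in U$ satisfies $u\leq s$.
\end{lemma}
\begin{proof}
We check the condition of Theorem~\ref{thm:gale}. It is clear when $\a(S)\leq0$. When $\a(S)\geq1$, we have $s^+(S)\geq k\a(S)-1\geq\a(S)$.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $s,s'\in\N^E$ satisfy $\partial s=k\a+\e_p-\e_q$ and $\partial s'=k\a+\e_{p'}-\e_q$. There is a sequence $s=s_0,\dots,s_n$ such that
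\begin{enumerate}
\item each pair $\{s_{j-1},s_j\}$ is a move of level $k$,
\item each coordinate of each $s_j$ lies between the corresponding coordinates of $s$ and $s'$, and
\item $\partial s_n=\partial s'$.
\end{enumerate}
If $p'=q$, then we may arrange that $s_n=s'$.
\end{lemma}
\begin{proof}
We induct on $\sum_e|s(e)-s'(e)|$. If $p=p'$, take $n=0$. Otherwise $\partial(s-s')$ is positive at $p$. So there is either an edge $e$ with $t(e)=p$ and $s(e)>s'(e)$, or an edge $e$ with $h(e)=p$ and $s(e)<s'(e)$. Put $s_1=s-\e_e$ in the first case and $s_1=s+\e_e$ in the second. Then $\partial s_1=k\a+\e_{p_1}-\e_q$, where $p_1$ is the other end of $e$. Thus $\{s,s_1\}$ is a move, and $s_1$ is closer to $s'$.

For the last assertion, the same induction works once we can make progress when $\partial s=\partial s'=k\a$ and $s\neq s'$. In this case change any coordinate $s(e)\neq s'(e)$ by one towards $s'(e)$. This is a move: take $q=h(e)$ if the coordinate increases and $q=t(e)$ if it decreases. Since $\partial s'=k\a+\e_q-\e_q$ for every $q$, the induction continues.
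\end{proof}

\subsection{Adding one unit of capacity}

For $s\in\N^E$ and $f\in E$, let $\mathcal S(s,f)$ be the set of faces $\sigma\in\Delta(s+\e_f)\setminus\Delta(s)$ such that $u(f)>0$ for all $u\in\sigma$. These faces are nonempty.

\begin{lemma}\label{lem:les}
Put $s'=s+\e_f$. The inclusion $\Delta(s)\subseteq\Delta(s')$ gives exact sequences
\[
\bigoplus_{\sigma\in\mathcal S(s,f)}H_{i+1-|\sigma|}(s'-\Sigma\sigma)\longrightarrow H_i(s)\longrightarrow H_i(s')\longrightarrow\bigoplus_{\sigma\in\mathcal S(s,f)}H_{i-|\sigma|}(s'-\Sigma\sigma).
\]
On a summand with $\sigma=\{u\}$, the first map is induced, up to sign, by the inclusion $\Delta(s'-u)\subseteq\Delta(s)$.
\end{lemma}
\begin{proof}
A face of $\Delta(s')$ lies outside $\Delta(s)$ exactly when its sum takes the value $s'(f)$ on $f$. Split such a face as $\rho\sqcup\sigma$, where $\sigma$ consists of the flows which are positive on $f$. Then $\sigma\in\mathcal S(s,f)$ and $\rho\in\Delta(s'-\Sigma\sigma)$. Every such pair $(\rho,\sigma)$ occurs, because $s'-\Sigma\sigma$ vanishes on $f$, and hence so do the members of $\rho$.

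Deleting an element of $\sigma$ from $\rho\sqcup\sigma$ leaves a face of $\Delta(s)$. The relative chain complex is therefore the direct sum over $\sigma$ of the augmented chain complexes of $\Delta(s'-\Sigma\sigma)$, shifted by $|\sigma|$. The displayed sequence is the long exact sequence of the pair. For $\sigma=\{u\}$, a cycle $z$ of $\Delta(s'-u)$ corresponds to the cone over $z$ with apex $u$, whose boundary is $\pm z$.
\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{thm:vanishing}
If $s$ is a near-flow of level $k\geq2i+2$, then $H_i(s)=0$.
\end{thm}
\begin{proof}
We induct on $i$. The statement is trivial for $i<0$, and for $i=0$ it is Lemma~\ref{lem:nonempty}. Let $i\geq1$ and $k\geq2i+2$.

\smallskip\noindent
\emph{Step 1: for a move $\{w,w+\e_e\}$ of level $l\geq2i+1$, the map $H_i(w)\to H_i(w+\e_e)$ is surjective.}

Take $\sigma\in\mathcal S(w,e)$ and put $m=|\sigma|\geq1$. The near-flow $w+\e_e-\Sigma\sigma$ has level
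\[
l-m\geq 2i+1-m\geq2(i-m)+2.
\]
By induction the last term of the sequence in Lemma~\ref{lem:les} is zero.

\smallskip\noindent
\emph{Step 2: for a move $\{s,s+\e_f\}$ of level $k$, the map $H_i(s)\to H_i(s+\e_f)$ is injective.}

We show that the first map in Lemma~\ref{lem:les} is zero. If $|\sigma|=m\geq2$, then $i+1-m<i$ and $k-m\geq2(i+1-m)+2$. So the summand indexed by $\sigma$ vanishes by induction.

It remains to treat $\sigma=\{u\}$. For $0\leq w\leq s$, let $J(w)$ be the image of $H_i(w)\to H_i(s)$. We must prove that $J(w_0)=0$, where $w_0=s+\e_f-u\leq s$.

Write $\partial s=k\a+\e_{h(f)}-\e_q$, and use Lemma~\ref{lem:nonempty} to choose $v\in U$ with $v\leq s$. Then
\[
\partial w_0=(k-1)\a+\e_{t(f)}-\e_q,\qquad
\partial(s-v)=(k-1)\a+\e_{h(f)}-\e_q.
\]
The same vertex $q$ appears in both expressions, so Lemma~\ref{lem:walk} applies to $w_0$ and $s-v$. It yields $w_0,w_1,\dots,w_n\leq s$, joined by moves of level $k-1$, with $\partial w_n=\partial s-\a$. As $k-1\geq2i+1$, Step~1 gives
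\[
J(w_0)=J(w_1)=\dots=J(w_n).
\]
Now $v'=s-w_n$ belongs to $U$, and $\rho\cup\{v'\}\in\Delta(s)$ for every $\rho\in\Delta(w_n)$. The inclusion $\Delta(w_n)\subseteq\Delta(s)$ thus factors through a cone with apex $v'$, and $J(w_n)=0$.

\smallskip\noindent
\emph{Step 3: conclusion.}

By Steps~1 and~2, moves of level $k$ induce isomorphisms on $H_i$. Let $s$ be any near-flow of level $k$, and let $v_0\in U$ be a vertex of $P$. The last assertion of Lemma~\ref{lem:walk} joins $s$ to $kv_0$ by moves of level $k$, so $H_i(s)\cong H_i(kv_0)$. A flow $u\in U$ with $u\leq kv_0$ vanishes wherever $v_0$ does. It therefore lies in the smallest face of $P$ containing $v_0$, and so equals $v_0$. Hence $\Delta(kv_0)$ is a point and $H_i(kv_0)=0$.
\end{proof}

Every integer $k\a$-flow is a near-flow of level $k$, so~\eqref{eq:betti} gives our first main result.

\begin{cor}\label{cor:syz}
Every integer flow polytope $P$ satisfies $t_i(P)\leq2i+1$ for all $i\geq1$.
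\end{cor}

\begin{example}
Let $G$ be a $k$-regular bipartite graph directed from one side to the other, with netflows $1$ and $-1$ on the two sides, and let $s$ be the all-ones vector. The faces of $\Delta(s)$ are the sets of pairwise edge-disjoint perfect matchings of $G$. By Theorem~\ref{thm:vanishing}, this complex has $\widetilde H_j=0$ whenever $k\geq2j+4$. For $K_{3,3}$ it consists of two disjoint triangles. So $t_1(B_3)=3$, and Corollary~\ref{cor:syz} is sharp for $i=1$.
\end{example}

\begin{example}
Let $G$ have a source, a sink and $i$ internal vertices, each joined to the source by two edges and to the sink by two edges. The toric ideal of its unit flow polytope is generated by $i$ quadrics in disjoint sets of variables. They form a regular sequence, so $t_i=2i$. Thus Corollary~\ref{cor:syz} is within one of the optimal bound for every $i$.
\end{example}

\section{Dilations of Arbitrary Integer Flow Polytopes}\label{sec:dilations}

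In this section $P$ is any integer flow polytope and $R=R(P)$.

\subsection{The Koszul property}

\begin{thm}\label{thm:koszul}
We have $\tau_n(P)\leq2n-1$ for all $n\geq1$. Consequently $\rate(R)\leq2$, and $R(cP)$ is Koszul for every $c\geq2$.
\end{thm}
\begin{proof}
The ideal $\m$ annihilates $\Tor^A(R,\kk)$, so the graded change of rings spectral sequence takes the form
\[
E^2_{p,q}=\Tor^R_p(\kk,\kk)\otimes_\kk\Tor^A_q(R,\kk)\ \Longrightarrow\ \Tor^A_{p+q}(\kk,\kk).
\]
We induct on $n$. The term $E^2_{n,0}=\Tor^R_n(\kk,\kk)$ receives no differentials, and $E^\infty_{n,0}$ is concentrated in degree $n\leq2n-1$. The differentials leaving this position land in subquotients of $E^2_{n-r,r-1}$ with $2\leq r\leq n$. By induction and Corollary~\ref{cor:syz}, these live in degrees at most
\[
2(n-r)+2(r-1)+1=2n-1.
\]
Hence $\tau_n(P)\leq2n-1$. Theorem~\ref{thm:backelin} now gives the last assertion.
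\end{proof}

This constrains $h^*$-polynomials, by an argument which appears in~\cite{RW}.

\begin{cor}
Let $c\geq2$ and let $h^*(z)$ be the $h^*$-polynomial of $cP$. Then the power series $1/h^*(-z)$ has nonnegative coefficients. In particular, $h^*$ has a real root unless it is constant.
\end{cor}
\begin{proof}
Take $\kk$ infinite. The ring $R(cP)$ is Cohen--Macaulay by Hochster's theorem. Its quotient by a maximal regular sequence of linear forms has Hilbert series $h^*(z)$ and is again Koszul~\cite{BF}. So $1/h^*(-z)$ is the Poincar\'e series of this quotient. The last claim follows from Pringsheim's theorem.
\end{proof}

Both conclusions fail for $B_3$, whose $h^*$-polynomial is $1+z+z^2$.

\subsection{Linear syzygies}

Fix $c\geq2$. Following Bruns, Conca, and R\"omer~\cite{BCR}, we study the Koszul complex of the ideal $\m^c$. The bound on the rate alone gives a weaker result than the one we want, so we use Theorem~\ref{thm:vanishing} a second time.

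\begin{lemma}\label{lem:power}
For $n\geq1$, the space $\Tor_n^R(\m^c,\kk)$ lives in degrees at most $(c+1)n$.
\end{lemma}
\begin{proof}
We have $\Tor_n^R(\m^c,\kk)\cong\Tor^R_{n+1}(R/\m^c,\kk)$, and $R/\m^c$ is filtered by copies of $\kk$ in degrees at most $c-1$. Theorem~\ref{thm:koszul} therefore bounds the degrees by $c+2n$. This is at most $(c+1)n$ when $n\geq2$.

For $n=1$ we must show that the kernel $Z$ of $R_c\otimes_\kk R\to R$ is generated in degrees at most $c+1$. Let $s$ be an integer $k\a$-flow with $k\geq c+2$. Let $\mathcal Y$ be the set of integer $c\a$-flows $y\leq s$. The space $Z_s$ is spanned by the elements
\[
x^y\otimes x^{s-y}-x^{y'}\otimes x^{s-y'}\qquad(y,y'\in\mathcal Y).
\]
Write $y\sim y'$ if this element lies in $\m Z$. This is an equivalence relation on $\mathcal Y$.

For a vertex $u$ of $\Delta(s)$, put $\mathcal Y_u=\{y\in\mathcal Y:y\leq s-u\}$. Any two elements of $\mathcal Y_u$ are equivalent, since the corresponding element lies in $x^uZ$. Because integer flows decompose into elements of $U$, the sets $\mathcal Y_u$ cover $\mathcal Y$. For the same reason $\mathcal Y_u\cap\mathcal Y_{u'}\neq\emptyset$ whenever $\{u,u'\}$ is an edge of $\Delta(s)$, as $k-2\geq c$. Finally, $\Delta(s)$ is connected by Theorem~\ref{thm:vanishing}, since $k\geq4$. So all elements of $\mathcal Y$ are equivalent, and $Z_s\subseteq\m Z$.
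\end{proof}

\begin{thm}\label{thm:green}
For $c\geq2$ and $i\geq1$ we have $t_i(cP)\leq i+\lceil i/c\rceil$. In particular, $cP$ has property $N_c$.
\end{thm}
\begin{proof}
Let $K=\bigwedge R_c\otimes_\kk R$ be the Koszul complex on the monomials of $R_c$, with the grading coming from $R$. The $i$th syzygies of $R(cP)$ of degree $j$ are given by $H_i(K)_{jc}$. It suffices to prove that
\begin{equation}\label{eq:green}
H_i(K)_k=0\qquad\text{for }k\geq(c+1)i+c,
\end{equation}
because $jc\leq(c+1)i+c-1$ implies $j\leq i+\lceil i/c\rceil$. Fix such $i$ and $k$. The remaining tensor products of complexes are over $R$.

Let $C$ be the subcomplex $K_1\to K_0$ of $K$. Then $H_0(C)=R/\m^c$, and $H_1(C)$ is the module $Z$ from the previous proof. Multiplication $K\otimes C\to K$ is a chain map which splits the inclusion of $K=K\otimes K_0$. So $K$ is a direct summand of $K\otimes C$.

Call a complex $X$ of graded free modules \emph{controlled} if $X_n=0$ for $n<0$ and each $X_n$ is generated in degrees at most $(c+1)n$. The complex $K$ is controlled, and tensor products of controlled complexes are controlled. Let $Y$ be the minimal free resolution of $Z$, shifted to start in homological degree $1$. It is controlled by Lemma~\ref{lem:power}.

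Regard $Z$ as a subcomplex of $C$. The quotient is quasi-isomorphic to $R/\m^c$. Tensoring with a controlled complex $X$ preserves short exact sequences and quasi-isomorphisms, so we obtain an exact sequence
\[
H_i(X\otimes Y)_k\longrightarrow H_i(X\otimes C)_k\longrightarrow H_i(X\otimes R/\m^c)_k.
\]
The last term is zero, since $X_i\otimes R/\m^c$ lives in degrees at most $(c+1)i+c-1$.

Apply this to $X=K\otimes Y^{\otimes l}$, which is a direct summand of $X\otimes C$. We find that $H_i(K\otimes Y^{\otimes l})_k$ is a quotient of $H_i(K\otimes Y^{\otimes(l+1)})_k$ for every $l\geq0$. But $K\otimes Y^{\otimes(i+1)}$ is zero in homological degree $i$. This proves~\eqref{eq:green}.
\end{proof}

\section{Flag Triangulations with at Most Three Negative Netflows}\label{sec:flag}

We first treat transportation polytopes with two or three rows. We cut these along the hyperplanes on which a partial row sum is an integer, and we triangulate one column at a time. A framing then carries the result to an arbitrary DAG.

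\subsection{Pulling inside a product of two simplices}

Let $\alpha$ and $\beta$ be unimodular simplices. A set $\Gamma$ of vertices of $\alpha\times\beta$ is the edge set of a bipartite graph, whose two sides are the vertex sets of $\alpha$ and $\beta$.

\begin{lemma}\label{lem:pull}
Every pulling triangulation of $\conv\Gamma$ is unimodular, and each minimal nonface $N$ consists of alternate edges of a cycle of $\Gamma$. Suppose that $|N|\geq3$, and let $(p,q)$ be the earliest edge of the subgraph induced on the vertices of this cycle. Then $(p,q)\notin N$, and the edges $(p,q')$ and $(p',q)$ of $N$ satisfy $(p',q')\notin\Gamma$.
\end{lemma}
\begin{proof}
Unimodularity holds because incidence matrices of bipartite graphs are totally unimodular.

The barycenter of $N$ lies in the relative interior of a simplex with vertex set $F\neq N$. Subtracting the two convex combinations gives a nonzero weighting of $\Gamma$ which sums to zero at each vertex of the graph, and which is positive only on $N$ and negative only on $F$. Some cycle alternates between positive and negative edges. Its two halves have the same barycenter and the negative half is a face, so the positive half is a nonface. By minimality the positive half is $N$.

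The induced subgraph spans a face of $\conv\Gamma$ whose triangulation is a cone with apex $(p,q)$. An apex lies in no minimal nonface, so $(p,q)\notin N$. If $(p',q')\in\Gamma$, then $\{p,p'\}\times\{q,q'\}$ spans a square face, which is cut by the diagonal through $(p,q)$. Then $\{(p,q'),(p',q)\}$ is a nonface, contradicting the minimality of $N$.
\end{proof}

\subsection{Transportation polytopes with two or three rows}

Fix $r\in\{2,3\}$. For an integer $B\geq1$ let $D(B)=\{y\in\RR_{\geq0}^r:y_1+\dots+y_r=B\}$. The hyperplanes $y_i\in\Z$ cut $D(B)$ into unit segments or unit triangles. We call this its \emph{standard triangulation}. It is quadratic.

\begin{lemma}\label{lem:column}
Let $B,b\geq1$ be integers, with $b\geq2$ if $r=3$. The polytope
\[
Q=\{(y,y')\in D(B)\times D(B+b):y\leq y'\}
\]
has a quadratic triangulation, each simplex of which projects onto a simplex of the standard triangulation in both factors.
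\end{lemma}
\begin{proof}
The product of the standard triangulations induces a regular subdivision of $Q$ with cells $(\alpha\times\beta)\cap Q$. Put $x=y'-y$. The triples $(y,x,y')$ are flows on an orientation of $K_{r,3}$, and a cell is defined by integer bounds on their coordinates. So each cell is an integer polytope. Its integer points form a set $\Gamma$ of vertices of $\alpha\times\beta$.

Order the integer points of $Q$ as follows, breaking ties arbitrarily:
\begin{enumerate}
\item first those for which no coordinate of $x$ equals $1$;
\item next, if $r=b=3$, those with $x=(0,1,2)$, then those with $x=(2,0,1)$, then those with $x=(1,2,0)$;
\item finally all the others.
\end{enumerate}
The pulling refinement is regular, and it is unimodular by Lemma~\ref{lem:pull}. Since the standard triangulations are flag, any set of pairwise adjacent vertices lies in one cell. So it is enough to show that no maximal cell has a minimal nonface $N$ with $|N|\geq3$.

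Suppose that such an $N$ exists. By Lemma~\ref{lem:pull}, $r=3$ and $\Gamma$ has a cycle through all six vertices of the graph, but $\Gamma\neq K_{3,3}$. The triangle $\alpha$ is either \emph{up}, with vertices $m+\e_p$, or \emph{down}, with vertices $m+(1,1,1)-\e_p$. Here $m\in\Z^3$, and we label the vertices by $p\in\{1,2,3\}$. Describe $\beta$ in the same way using $m'$ and labels $q$.

The cell is maximal, so it meets the relative interior of $\alpha\times\beta$, and hence $d=m'-m\geq0$. Put $I=\{i:d_i=0\}$. For $i\notin I$ the inequality $y_i\leq y_i'$ holds on all of $\alpha\times\beta$, so $I\neq\emptyset$. For $i\in I$ it excludes the following vertices $(p,q)$.
\[
\begin{array}{ccl}
\toprule
\alpha&\beta&\text{excluded vertices}\\
\midrule
\text{up}&\text{up}&p=i,\ q\neq i\\
\text{down}&\text{down}&p\neq i,\ q=i\\
\text{down}&\text{up}&p\neq i,\ q\neq i\\
\text{up}&\text{down}&p=q=i\\
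\bottomrule
\end{array}
\]
In the first three cases some vertex of the graph has degree at most one, which is impossible. So $\alpha$ is up, $\beta$ is down, and $\Gamma$ is obtained from $K_{3,3}$ by deleting the edges $(i,i)$ with $i\in I$. Moreover $d_1+d_2+d_3=b-1\geq1$, and the value of $x$ at $(p,q)$ is
\[
x=d+(1,1,1)-\e_p-\e_q.
\]

Let $(p,q)$ be the earliest element of $\Gamma$. If $I\subseteq\{p,q\}$, then $(p',q')\in\Gamma$ whenever $p'\neq p$ and $q'\neq q$, contradicting Lemma~\ref{lem:pull}. Therefore
\begin{equation}\label{eq:bad}
I\not\subseteq\{p,q\}.
\end{equation}
It follows that $x$ has a coordinate equal to $1$ at $(p,q)$. By the choice of the order, the same is true at every element of $\Gamma$.

Write $\{1,2,3\}=\{i,j,l\}$. If $I=\{i,j\}$, then at $(i,j)$ we have $x=b\e_l$, which has no coordinate $1$. If $I=\{i\}$ and $d_l\geq2$, then at $(i,l)$ we have $(x_i,x_j,x_l)=(0,d_j+1,d_l)$, which again has no coordinate $1$. Hence $d$ is a permutation of $(0,1,1)$, and $b=3$. Three cases remain.
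\begin{itemize}
\item If $d=(0,1,1)$, the earliest element has $x=(0,1,2)$. Then $\{p,q\}=\{1,2\}$, contradicting~\eqref{eq:bad}.
\item If $d=(1,0,1)$, the order on $\Gamma$ begins with $(1,1)$, followed by $(2,3)$ and $(3,2)$ in some order. The only missing edge is $(2,2)$, so Lemma~\ref{lem:pull} forces $N=\{(1,2),(2,1),(3,3)\}$. But the square face $\{1,3\}\times\{2,3\}$ has earliest vertex $(3,2)$. So $\{(1,2),(3,3)\}$ is a nonface, contradicting minimality.
\item If $d=(1,1,0)$, the order begins with $(2,2)$, followed by $(3,1)$ and $(1,3)$. This is the previous case with the labels shifted cyclically.\qedhere
\end{itemize}
\end{proof}

We now join the columns by the usual fiber product construction (compare~\cite{Sul,HPPS}).

\begin{prop}\label{prop:transport}
Let $T$ be a nonempty $r\times n$ transportation polytope with $r\leq3$ and positive integer margins. Let $b_1,\dots,b_n$ be its column sums, and if $r=3$ assume that $b_2,\dots,b_{n-1}\geq2$. Then $T$ has a quadratic triangulation.
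\end{prop}
\begin{proof}
We may assume $r,n\geq2$, since otherwise $T$ is a point. Let $w\in\Z^r$ be the vector of row sums. Put $D_j=D(b_1+\dots+b_j)$ and
\[
P_j=\{(y^1,\dots,y^j)\in D_1\times\dots\times D_j:y^1\leq\dots\leq y^j\}.
\]
Taking partial sums of columns is an integral equivalence from $T$ to $P_{n-1}\cap\{y^{n-1}\leq w\}$.

We claim that for $j\leq n-1$, the polytope $P_j$ has a quadratic triangulation whose simplices project onto standard simplices of $D_j$. This suffices: the inequalities $y^{n-1}\leq w$ then cut out a face of each simplex of $P_{n-1}$, so $T$ is a union of simplices.

The claim is clear for $j=1$. For $j\geq2$, let $Q\subseteq D_{j-1}\times D_j$ be triangulated by Lemma~\ref{lem:column}. The polytope $P_j$ consists of the pairs in $P_{j-1}\times Q$ whose two images in $D_{j-1}$ agree. The product of the two triangulations induces a regular subdivision of $P_j$ with cells $(\alpha\times\beta)\cap P_j$.

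Both $\alpha$ and $\beta$ project onto standard simplices of $D_{j-1}$. So a point of $\alpha$ and a point of $\beta$ have the same image exactly when, for each integer point $y$ of $D_{j-1}$, they put the same total barycentric weight on the vertices over $y$. Hence the cell equals $\conv\Gamma$, where $\Gamma$ is the set of pairs of vertices with the same image. This graph is a disjoint union of complete bipartite graphs. By Lemma~\ref{lem:pull}, any pulling refinement is unimodular and is flag on each cell.

The refinement is regular. Pairwise adjacent vertices lie in one cell, because the triangulations of $P_{j-1}$ and $Q$ are flag. So the refinement is flag. Its simplices project onto simplices of $Q$, and hence onto standard simplices of $D_j$.
\end{proof}

\subsection{Passing to arbitrary DAGs}

\begin{thm}\label{thm:flag}
Suppose that $\a$ has at most two negative entries, or that it has three negative entries and at most two entries equal to $1$. Then $\F_G(\a)$ has a quadratic triangulation.
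\end{thm}
\begin{proof}
Let $V^+$ and $V^-$ be the sets of vertices with positive and negative netflow. Let $G^\sharp$ be the bipartite DAG on $V^+\sqcup V^-$ with one edge for each directed path of $G$ from $V^+$ to $V^-$. Let $P^\sharp$ be its flow polytope for the restriction of $\a$.

We first triangulate $P^\sharp$. Merging parallel edges of $G^\sharp$ gives a face of a transportation polytope with rows $V^-$ and columns $V^+$. When there are three rows, place the columns with sum $1$ first and last. Then this face has a quadratic triangulation by Proposition~\ref{prop:transport}. Doubling an edge $e$ replaces a flow polytope $Q$ by $\{(u,z):u\in Q,\ 0\leq z\leq u(e)\}$. Repeated use of Theorem~\ref{thm:chimney} thus gives a quadratic triangulation $\mathcal T^\sharp$ of $P^\sharp$.

Now add to $G$ a source with an edge to each vertex of $V^+$, and a sink with an edge from each vertex of $V^-$. Delete everything which lies on no path from the new source to the new sink; the deleted edges carry no flow. Choose a framing of the resulting DAG $\overline G$. Its routes correspond to the edges of $G^\sharp$. Giving the new edge at $v$ the value $|\a_v|$ identifies $P=\F_G(\a)$ with an affine slice of a dilation of the unit flow polytope of $\overline G$.

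By Theorem~\ref{thm:dkk}, each $u\in P$ is uniquely a nonnegative combination of routes whose support is a clique. Its coefficient vector $\lambda(u)$ lies in $P^\sharp$. The dilated framing triangulation cuts out a regular subdivision of $P$ with a cell for each clique $\mathcal C$. By unimodularity, $\lambda$ restricts to an integral equivalence from this cell to the face of $P^\sharp$ supported on $\mathcal C$.

Pull back $\mathcal T^\sharp$ to each cell. These triangulations agree on common faces, so they form a unimodular triangulation $\mathcal T$ of $P$. Suppose that heights $\omega$ induce the subdivision of $P$ and heights $\omega^\sharp$ induce $\mathcal T^\sharp$, with $\omega$ affine on each cell. Then $\omega+\delta\,\omega^\sharp\circ\lambda$ induces $\mathcal T$ for small $\delta>0$, so $\mathcal T$ is regular.

Finally, integer flows $u_1,\dots,u_m$ span a simplex of $\mathcal T$ exactly when the supports of $\lambda(u_1),\dots,\lambda(u_m)$ together form a clique and these points span a simplex of $\mathcal T^\sharp$. Both conditions can be tested on pairs, so $\mathcal T$ is flag.
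\end{proof}

\begin{cor}\label{cor:three}
If $\a$ has at most three negative entries, then $\F_G(c\a)$ has a quadratic triangulation for every $c\geq2$.
\end{cor}

Reversing all edges gives the same statements with the signs exchanged.

\section{Relation to Existing Results}\label{sec:relation}

\subsection{Degrees of syzygies}

The case $i=1$ of Theorem~\ref{thm:A} is due to Yamaguchi, Ogawa, and Takemura~\cite{YOT} for Birkhoff polytopes and to Domokos and Jo\'o~\cite[Theorem~9.3]{DJ1} in general. Our proof does not use it. Squarefree divisor complexes were applied to higher syzygies of products of simplices by Rubei~\cite{Rub}. The new ingredient here is Step~2 of Theorem~\ref{thm:vanishing}, in which surjectivity at level $k-1$ yields injectivity at level $k$ without creating a second defect.

\subsection{Dilations}

For an arbitrary integer polytope of dimension $d$, Bruns, Gubeladze, and Trung~\cite{BGT} proved that $cP$ is Koszul for $c\geq d$. Hering, Schenck, and Smith~\cite{HSS} proved property $N_p$ for $c\geq d+p-1$. For flow polytopes, Theorem~\ref{thm:B} replaces these conditions by $c\geq2$ and $c\geq\max\{2,p\}$. Polytopes of flows with integer upper and lower bounds are integrally equivalent to polytopes of the form $\F_G(\a)$ by~\cite[Proposition~2.2]{DJ1}, so Theorems~\ref{thm:A} and~\ref{thm:B} hold for them too.

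\subsection{Flag triangulations}

Flag triangulations were known for netflows with one negative entry~\cite{DKK,DHY}, for the well-ordered framed augmentations of~\cite{Ber}, for two-row transportation polytopes~\cite[Chapter~14]{Stu}, and for flow polytopes of dimension at most four other than $B_3$~\cite{DJ2}. The subdivision by cliques in the proof of Theorem~\ref{thm:flag} is the one used in~\cite[Section~3.2]{Ber}, except that we do not split the positive netflows into units. Our refinement of it is different.

For three rows, Haase and Paffenholz~\cite{HP} treated the $3\times3$ transportation polytopes which are not multiples of $B_3$, also by pulling refinements of a hyperplane subdivision. Ohsugi and Hibi~\cite{OH} found quadratic Gr\"obner bases, in general with initial ideals that are not squarefree, for the proper multiples of $B_3$. Lenz~\cite{Len} treated the smooth $3\times4$ case. Corey and Payne~\cite{CP} triangulated the $3\times5$ polytope with row sums $5$ and column sums $3$ by a computer search starting from Berggren's triangulation. Proposition~\ref{prop:transport} allows any number of columns. It includes that polytope, as well as every $3\times3$ transportation polytope except $B_3$.

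We leave two problems open. Theorem~\ref{thm:B} does not decide whether a smooth flow polytope is Koszul without being dilated. It also does not produce triangulations, and we do not know whether the restriction on $\a$ in Corollary~\ref{cor:three} is needed.

\begin{question}
Does $\F_G(2\a)$ have a quadratic triangulation for every DAG $G$ and every integer netflow vector $\a$?
\end{question}

\end{document}
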